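\documentclass[a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Random-field solutions in arbitrary dimension]{Random-field solutions to semilinear hyperbolic stochastic partial differential equations in arbitrary space dimension}
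\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct H\"older continuous random-field solutions, up to a positive stopping time, for semilinear strictly hyperbolic equations with multiplicative Gaussian noise in every space dimension. The nonlinear terms are arbitrary smooth functions, and no stationarity is required of the data or of the lower order terms. For the wave equation, the condition on the spectral measure and the H\"older exponent are both optimal. We also prove a blow-up criterion. The principal part is assumed independent of the space variable. We show that in dimension four and higher this assumption cannot be dropped.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the pointwise theory of stochastic partial differential equations (SPDEs)
\begin{equation}\label{spde}
L(t,x,\partial_t,\partial_x)u=\gamma(t,x,u)+\sigma(t,x,u)\dot\Xi,\qquad t>0,\ x\in\Rd .
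\end{equation}
The operator $L$ is hyperbolic, and the Gaussian noise $\Xi$ is white in time and homogeneous in space. If $\Lambda$ is the fundamental solution of $L$ and $v_0$ is the free evolution of the Cauchy data, then \eqref{spde} stands for
\begin{equation}\label{mild}
u(t,x)=v_0(t,x)+\int_0^t\!\!\int_\Rd\Lambda(t,s,x,y)\big[\gamma(s,y,u(s,y))+\sigma(s,y,u(s,y))\dot\Xi(s,y)\big]dy\,ds.
\end{equation}

One can read \eqref{mild} as an identity in an $L^2$-based space. Energy estimates then produce \emph{function-valued solutions} in any dimension. This was done by Peszat \cite{Pe} for wave equations, and by Ascanelli, Coriasco and S\"u\ss\ \cite{ACS} for hyperbolic operators of any order with variable coefficients. For a rough noise such solutions have little Sobolev regularity, which gives them neither point values nor local bounds. The algebra property of Sobolev spaces, used in \cite{ACS} for $\sigma(u)=u^n$, is then unavailable.

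A \emph{random-field solution}, in the tradition of Walsh \cite{Wa} and Dalang \cite{Da}, is instead defined at each point $(t,x)$. For the wave equation with $d\le3$ the kernel $\Lambda$ is a nonnegative measure. The theory there includes sharp H\"older regularity \cite{DS} and non-Lipschitz coefficients \cite{MS,HT}.

For $d\ge4$ the kernel is not a measure and the wave propagator is unbounded on $L^\infty$. Conus and Dalang \cite{CD} obtained a square integrable random field in all dimensions by exploiting the spatial stationarity of the solution. They proved H\"older continuity for affine multiplicative noise; see also \cite{BS}. For $d\ge4$, a Riesz covariance and a non-affine $\sigma$, we know of no published result giving even local boundedness of the paths. For variable coefficients, random-field solutions of \emph{linear} equations are constructed in \cite{AS,ACS2}. Both \cite{AS} and \cite{ACS} name the loss of stationarity as the obstacle to a nonlinear theory.

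We give such a theory, locally in time and in all dimensions. Translation invariance turns out to be needed only in the principal symbol of $L$, and there it cannot in general be dispensed with.

\subsection{The equations we study}
Fix integers $m\ge2$ and $0\le k\le m-2$, and set $\ell=m-1-k\ge1$. The unknown $u$ may be vector-valued. The nonlinear terms may depend on
$Ju=(\partial_t^j\partial_x^\beta u)_{j+|\beta|\le k}$, so that $k=0$ corresponds to \eqref{spde}. The Cauchy problem is
\begin{equation}\label{cp}
\begin{cases}
Lu=\gamma(t,x,Ju)+\sigma(t,x,Ju)\dot\Xi,\\
\partial_t^ju(0)=u_j,\quad 0\le j<m,
\end{cases}
\qquad
L=\partial_t^m+\sum_{\substack{j+|\beta|\le m\\ j<m}}a_{j\beta}(t,x)\partial_t^j\partial_x^\beta .
\end{equation}
All coefficients are real. We write $F=(\gamma,\sigma)$ and assume the following on every bounded time interval.
\begin{itemize}
\item[\textbf{(H1)}] The $a_{j\beta}$ are smooth and bounded with all their derivatives. Those with $j+|\beta|=m$ do not depend on $x$. For $\xi\ne0$ the polynomial $z^m+\sum_{j+|\beta|=m}a_{j\beta}(t)z^j\xi^\beta$ has $m$ distinct real roots.
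\item[\textbf{(H2)}] For some $\nu\in(0,1)$, the spectral measure $\mu$ of $\Xi$ satisfies
\[\int_\Rd\frac{\mu(d\xi)}{(1+|\xi|^2)^{\ell-\nu}}<\infty .\]
\item[\textbf{(H3)}] $F(t,x,X)$ is smooth, and it is bounded with each derivative when $X$ stays bounded. The functions $u_j$ and $F(t,\cdot,0)$ are bounded in every Sobolev space $H^z(\Rd)$.
\end{itemize}
The requirements at spatial infinity are removed in Corollary \ref{cor}. Coefficients of polynomial growth are therefore allowed outside the principal part.

\begin{example}\label{ex}
Let $L=\partial_t^2-\Delta$ on $\Rd$, possibly with smooth variable terms of lower order. Let the noise have spatial covariance $|x|^{-\beta}$, $0<\beta<\min(2,d)$. Then (H2) holds for all $\nu<1-\beta/2$. Possible choices of $\gamma$ and $\sigma$ are $u^n$, $\sin u$ and $e^u-1$, with no relation between $n$, $d$ and $\beta$.
\end{example}

\subsection{The results we obtain}
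The main result is Theorem \ref{main}. Under (H1)--(H3), for every $d\ge1$:
\begin{itemize}
\item[-] problem \eqref{cp} has a unique locally bounded solution up to a stopping time $\tau>0$, and $Ju$ is H\"older continuous in $(t,x)$ of every order less than $\nu$;
\item[-] if $\tau<\infty$, then every H\"older norm of $Ju$ is unbounded as $t\uparrow\tau$, and for polynomial $\gamma,\sigma$ so is the supremum norm;
\item[-] for weak noise, with high probability the solution exists on any compact time interval on which the deterministic solution is smooth.
\end{itemize}
In Example \ref{ex} we obtain all exponents below $1-\beta/2$. This is the range known for $d=3$ \cite{DS} and for affine noise \cite{CD}.

The second result, Theorem \ref{counter}, concerns the principal part. For each $d\ge4$ we exhibit a second order strictly hyperbolic operator with smooth bounded $x$-dependent coefficients, and a noise satisfying (H2), for which a system with affine $\sigma$ is almost surely unbounded near the origin at arbitrarily small times. For the same operator, $Lu=u\dot\Xi$ has no solution with locally bounded second moment. Hence the linear theory of \cite{AS} does not extend to multiplicative noise in general. The failure of the moment bound does not occur for $d\le3$ (Proposition \ref{low}).

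We do not settle the case of an $x$-dependent principal part with an isotropic noise, such as that of Example \ref{ex}, in dimension $d\ge4$.

\subsection{Tools we use}
Bernstein's inequality bounds the supremum of a function of frequency $\lambda$ by $\lambda^{d/2}$ times its $L^2$ norm. We show that for the solution this factor can be replaced by $\lambda^\varepsilon$.

We condition on the frequencies of the noise below a small power of $\lambda$. As long as the solution obeys a weak a priori bound, it is a polynomial in the remaining noise, up to an error smaller than any prescribed power of $\lambda$. This polynomial is nearly stationary, so its conditional variance cannot concentrate in space, and hypercontractivity bounds its supremum. The a priori bound holds only on an event which depends on the whole noise. The Carbery--Wright inequality \cite{CW} transfers estimates from that event to the entire probability space. No dispersive estimate is used.

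Several ingredients have earlier sources. Stationarity gives pointwise second moments in \cite{Da,CD}, and hypercontractivity gives higher moments for linear equations in \cite{BS}. Conditioning on low frequencies, and expanding in the high ones, comes from the work of Bringmann \cite{Br} and of Deng, Nahmod and Yue \cite{DNY} on random initial data. Bernstein's inequality on small balls far from the origin is the mechanism of the Wiener randomization \cite{LM,BOP}. The counterexample is modelled on the hidden focusing of Joly, M\'etivier and Rauch \cite{JMR}.

\subsection{Organization of the paper}
Section \ref{s2} describes the noise and the polynomial random fields. Section \ref{s3} contains the linear theory and the $L^2$ theory. The main theorem is stated and proved in Section \ref{s4}, where the key step is Proposition \ref{approx}. Section \ref{s5} treats $x$-dependent principal parts.

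\subsection{Notation}
We put $\jap\xi=(1+|\xi|^2)^{1/2}$, $e_\xi(x)=e^{i\xi\cdot x}$ and $\kappa=\nu/2$. The norm of $L^q(\Rd)$ is $\|\cdot\|_q$, and H\"older norms include the supremum norm. Fix an even $\varphi\in C_0^\infty(\{|\xi|<2\})$ with $0\le\varphi\le1$ and $\varphi=1$ for $|\xi|\le1$. Let $P_N$ be the Fourier multiplier $\varphi(\xi/N)$, and let $\Delta_\lambda=P_\lambda-P_{\lambda/2}$. An operator \emph{moves frequencies by at most $\rho$} if it enlarges Fourier supports by at most a distance $\rho$. We write $O(N^{-\infty})$ for a quantity bounded by $C_aN^{-a}$ for every $a$. Estimates refer to a fixed interval $[0,T]$. Constants never depend on the parameters $n,N,M,\lambda$ used below.

\section{Stochastic integration and polynomial random fields}\label{s2}

\subsection{The noise}
The noise is a centered Gaussian family with covariance
\[
\E[\Xi(\phi)\Xi(\psi)]=\int_0^\infty\!\!\int_\Rd\big(\phi(t)*\tilde\psi(t)\big)\,d\Gamma\,dt
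=\int_0^\infty\!\!\int_\Rd\widehat{\phi(t)}\,\overline{\widehat{\psi(t)}}\,d\mu\,dt,
\]
where $\tilde\psi(t,x)=\psi(t,-x)$, and both $\mu$ and $\Gamma=\widehat\mu$ are nonnegative tempered measures. Filtrations satisfy the usual conditions. We use the spectral representation $\Xi(t)=\int e_\xi\,w(t,d\xi)$, in which
\[w(t,-Q)=\overline{w(t,Q)},\qquad \E\big[w(t,Q)\overline{w(s,Q')}\big]=(t\wedge s)\,\mu(Q\cap Q').\]
Let $g$ be an adapted $L^2$-valued process and let $\Phi(s)$ be operators from $L^2$ to a Hilbert space. The martingale $\int_0^t\Phi(s)(g(s)\,d\Xi(s))$ has quadratic variation
\[\int_0^t\!\!\int_\Rd\|\Phi(s)(e_\xi g(s))\|^2\,\mu(d\xi)\,ds,\]
and it obeys the Burkholder--Davis--Gundy (BDG) inequalities; see \cite{DZ,DQ}.

Let $\xi^{(n)}$ be obtained by rounding each coordinate of $\xi$ towards zero to a multiple of $1/n$. Define
\[\Xi_n(t)=\int_{|\xi|\le n}e_{\xi^{(n)}}\,w(t,d\xi)=\sum_\xi e_\xi\,w_\xi(t).\]
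The last sum is over a finite subset of $n^{-1}\mathbb Z^d$. The $w_\xi$ are Brownian motions, independent apart from the relation $w_{-\xi}=\overline{w_\xi}$. For $\xi\ne0$ they are complex and rotation invariant. Let $\mu_n$ be the spectral measure of $\Xi_n$.

\begin{lemma}
Assume \textup{(H2)}. For $M\ge1$,
\begin{align}
\int_\Rd\|e_\xi g\|^2_{H^{\nu-\ell}}\,\mu(d\xi)&\le C\|g\|_2^2,\label{n1}\\
\int_{|\xi|>M}\|e_\xi g\|^2_{H^{\kappa-\ell}}\,\mu(d\xi)&\le CM^{-\nu}\|g\|^2_{H^\kappa}.\label{n2}
\end{align}
The same bounds hold for $\mu_n$, uniformly in $n$.
\end{lemma}

\begin{proof}
Since $\Gamma\ge0$, the function $\eta\mapsto\int e^{-r|\xi+\eta|^2}\mu(d\xi)$ is the Fourier transform of a finite nonnegative measure. It is therefore largest at $\eta=0$. Integration against $r^{\ell-\nu-1}e^{-r}dr$ gives
\[\sup_\eta\int\jap{\xi+\eta}^{2(\nu-\ell)}\mu(d\xi)<\infty\]
(compare \cite{Pe}). This carries over to $\mu_n$ because $|\xi^{(n)}-\xi|\le\sqrt d$. Plancherel's theorem yields \eqref{n1}. For \eqref{n2} use in addition $\jap{\xi+\eta}^{-\nu}\le CM^{-\nu}\jap\eta^{\nu}$ for $|\xi|>M$.
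\end{proof}

\subsection{Polynomial random fields}\label{poly}
Let $Y$ be a nonzero real polynomial of degree at most $D$ in finitely many Gaussian variables. We use two facts, with constants independent of the number of variables. The first is hypercontractivity \cite[Chapter 5]{Ja}: $\|Y\|_{L^p}\le C_{p,D}\|Y\|_{L^2}$ for $p<\infty$. The second is the Carbery--Wright inequality \cite[Theorem 8]{CW}: $\P(|Y|\le\epsilon\|Y\|_{L^2})\le CD\epsilon^{1/D}$. Choosing $\epsilon$ so that the right-hand side is $\eta/2$, we obtain
\begin{equation}\label{remez}
\|Y\|_{L^2}\le C_D\,\eta^{-D-1/2}\,\|1_AY\|_{L^2}\qquad\text{whenever }\P(A)\ge\eta .
\end{equation}
Hypercontractivity and \eqref{remez} pass to $L^2$ limits, that is, to the sum of the Wiener chaoses of order at most $D$. They also hold for vector-valued $Y$.

Fix $n$ and $M\ge1$. Split $\Xi_n=\Xi'+\Xi''$ according to whether $|\xi|\le M$ or $|\xi|>M$. We realize the two parts on the product $(\Omega'\times\Omega'',\P'\otimes\P'')$ of their canonical spaces. For a random field $Y$ set
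\[[Y](x)=\big(\E''|Y(x)|^2\big)^{1/2},\]
which is a function of $x$ and $\omega'$. Minkowski's inequality gives
\begin{equation}\label{mink}
\|[Y]\|_q\le\big(\E''\|Y\|_q^2\big)^{1/2},\qquad q\ge2,
\end{equation}
with equality for $q=2$.

A translation by $h\in\Rd$ acts on $\Omega''$ through $w_\xi\mapsto e^{ih\cdot\xi}w_\xi$, $|\xi|>M$. This action preserves $\P''$ and the filtration, and it is periodic in $h$. We let it act trivially on $\Omega'$ and on the variable $x$. A random variable has \emph{character} $\zeta$ if the action multiplies it by $e^{ih\cdot\zeta}$. Variables with distinct characters are orthogonal in $L^2(\P'')$.

Let $\mathcal W_D\subset L^2(\P'')$ be the sum of the complexified chaoses of order at most $D$. The first chaos contains only finitely many characters, hence so does $\mathcal W_D$.

\begin{definition}
A random field $V$ has \emph{degree} at most $D$ if $V\in L^2(\P')\otimes\mathcal W_D\otimes L^2(\Rd)$. It is then a finite sum $\sum_\zeta V_\zeta$, where $V_\zeta$ has character $\zeta$. It has \emph{width} at most $\rho$ if the spatial Fourier transform of each $V_\zeta$ is supported in $\{|\xi-\zeta|\le\rho\}$.

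The class $\cP(D,\rho)$ consists of the measurable adapted processes $V$ such that every $V(t)$ has degree at most $D$ and width at most $\rho$, and $\sup_t\E\|V(t)\|_2^p<\infty$ for all $p<\infty$.
\end{definition}

The components $V_\zeta$ are averages over the action, so they inherit adaptedness and moment bounds.

\begin{lemma}\label{est}
Let $V$ have degree at most $D$, and let $\rho\ge1$ and $2\le p,q<\infty$. The following hold $\P'$-almost surely.
\begin{itemize}
\item[(a)] $(\E''\|V\|_q^p)^{1/p}\le C_{p,q,D}\|[V]\|_q$.
\item[(b)] If $V$ has width at most $\rho$, then $\|[V]\|_q\le C\rho^{d/2}\|[V]\|_2$.
\item[(c)] The field $\Pi_\rho V=\sum_\zeta e_\zeta P_\rho(e_{-\zeta}V_\zeta)$ has degree at most $D$ and width at most $2\rho$, and $\|[\Pi_\rho V]\|_q\le C\|[V]\|_q$. If $V$ has width at most $\rho$, then $\Pi_\rho V=V$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) we may suppose $p\ge q$. Apply Minkowski's inequality and then hypercontractivity at each $x$.

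For (b), orthogonality and Bernstein's inequality give
\[[V](x)^2=\sum_\zeta\E''|V_\zeta(x)|^2\le C\rho^d\sum_\zeta\E''\|V_\zeta\|_2^2=C\rho^d\|[V]\|_2^2 .\]
Now interpolate between $L^2$ and $L^\infty$.

For (c), let $\phi_\rho$ be the convolution kernel of $P_\rho$. Then
\[\Pi_\rho V(x)=\int\phi_\rho(y)\sum_\zeta e^{i\zeta\cdot y}V_\zeta(x-y)\,dy.\]
By orthogonality the sum has $L^2(\P'')$ norm $[V](x-y)$. Hence $[\Pi_\rho V]\le|\phi_\rho|*[V]$, and Young's inequality applies. The other assertions follow from the definitions.
\end{proof}

\begin{lemma}\label{alg}
Let $V\in\cP(D,\rho)$.
\begin{itemize}
\item[(a)] If $\tilde V\in\cP(\tilde D,\tilde\rho)$, then $V\tilde V\in\cP(D+\tilde D,\rho+\tilde\rho)$. This holds with $\tilde D=0$ also when $\tilde V$ is a bounded adapted field on $\Omega'$ with Fourier support in $\{|\xi|\le\tilde\rho\}$.
\item[(b)] Let $\Phi(t,s)$ be a deterministic, bounded, strongly continuous family of operators on $L^2$ which move frequencies by at most $\tilde\rho$. Then
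\[\int_0^t\Phi(t,s)V(s)\,ds,\qquad\int_0^t\Phi(t,s)(V(s)\,d\Xi'),\qquad\int_0^t\Phi(t,s)(V(s)\,d\Xi'')\]
belong to $\cP(D,\rho+\tilde\rho)$, $\cP(D,\rho+\tilde\rho+M)$ and $\cP(D+1,\rho+\tilde\rho)$, respectively.
\end{itemize}
\end{lemma}

\begin{proof}
Degrees, characters and Fourier supports add under multiplication. The moments in (a) are finite by Bernstein's inequality.

For (b), consider one component $V_\zeta$ and one mode $\xi$ of the noise. The integrand $\Phi(t,s)(e_\xi V_\zeta(s))$ has degree at most $D$, character $\zeta$, and Fourier support within distance $\rho+\tilde\rho$ of $\zeta+\xi$. These conditions define a closed subspace. They therefore hold for the step approximations obtained by averaging over the preceding interval of a partition. An increment of $w_\xi$ has degree $0$ and character $0$ if $|\xi|\le M$, and it has degree $1$ and character $\xi$ otherwise. Passing to the limit gives the stated degrees and widths, and BDG gives the moments. The first integral is treated in the same way.
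\end{proof}

\section{The fundamental solution and the function-valued theory}\label{s3}

Set $\cH^z=\prod_{j=0}^{m-1}H^{z+k-j}$. By the standard theory of strictly hyperbolic operators \cite[Section 23.2]{Ho}, the equation $Lu=0$ has a finite propagation speed. It defines evolution operators $E(t,s)=E(t,0)E(0,s)$ acting on $(u,\dots,\partial_t^{m-1}u)$, which are bounded and strongly continuous on each $\cH^z$. We regard $J$ as a bounded map $\cH^z\to H^z$. The map $\iota g=(0,\dots,0,g)$ is bounded from $H^{z-\ell}$ to $\cH^z$. Put
\[K(t,s)=JE(t,s)\iota,\qquad Z(t)=JE(t,0)(u_0,\dots,u_{m-1}).\]

\begin{lemma}\label{lin}
Assume \textup{(H1)}. The following hold uniformly for $0\le s\le t,t'\le T$.
\begin{itemize}
\item[(a)] $K(t,s):H^{z-\ell}\to H^z$ is bounded, $K(s,s)=0$, and
\[\|K(t,s)-K(t',s)\|_{H^{\nu-\ell}\to L^2}\le C|t-t'|^\nu.\]
\item[(b)] For $N\ge1$ there is a strongly continuous family $K^\sharp(t,s)$, moving frequencies by at most $2N^2$, such that $\|K(t,s)-K^\sharp(t,s)\|_{H^{z-\ell}\to H^z}=O(N^{-\infty})$ for each $z$.
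\end{itemize}
\end{lemma}

\begin{proof}
We have $J\iota=0$ because $k<m-1$. The operator $E(t,s)-E(t',s)$ is bounded on $\cH^\nu$, and by the equation it has norm $O(|t-t'|)$ from $\cH^\nu$ to $\cH^{\nu-1}$. Interpolation proves (a).

The evolution $E_0$ of the principal part of $L$ is a matrix of Fourier multipliers. The lower order terms define an operator $B(t)$ which is bounded on each $\cH^z$. Hence
\[E(t,s)=\sum_{i\ge0}\ \int_{s<s_1<\dots<s_i<t}E_0(t,s_i)B(s_i)\cdots B(s_1)E_0(s_1,s)\,ds_1\cdots ds_i,\]
and the $i$-th term has norm at most $C^{i+1}/i!$. Keep the terms with $i\le N$, and replace each coefficient $a_{j\beta}$ in $B$ by $P_Na_{j\beta}$. Both changes cost $O(N^{-\infty})$. Each modified factor $B$ moves frequencies by at most $2N$, which proves (b).
\end{proof}

Part (b) is the only place where we need the principal part to be independent of $x$.

For a pair $g=(g_1,g_2)$ of adapted $L^2$-valued processes let
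\[\cI(g)(t)=\int_0^tK(t,s)g_1(s)\,ds+\int_0^tK(t,s)(g_2(s)\,d\Xi(s)).\]
In terms of $X=Ju$, the mild form of \eqref{cp} is $X=Z+\cI(F(X))$.

\begin{definition}
A \emph{locally bounded solution} of \eqref{cp} on $[0,\tau)$ is an adapted, $L^2$-continuous process $X=Ju$ for which there are bounded stopping times $\tau_j\uparrow\tau$ with the following properties: $\|X(t)\|_\infty\le C_j$ for $t\le\tau_j$, and $X(t)=Z(t)+\cI(1_{[0,\tau_j]}F(X))(t)$ for $t\le\tau_j$.
\end{definition}

Let $F_R=(\gamma_R,\sigma_R)$ be the product of $F$ with a smooth compactly supported function of $X$ which equals $1$ for $|X|\le R$. Let $\cI_n$ and $\cI_n^{\rm low}$ be defined like $\cI$, with $\Xi_n$ and $\Xi'$ in place of $\Xi$. Consider the three equations
\begin{gather*}
X^R=Z+\cI(F_R(X^R)),\\
X_n=P_n\big(Z+\cI_n(F_R(X_n))\big),\qquad X_n'=P_n\big(Z+\cI_n^{\rm low}(F_R(X'_n))\big).
\end{gather*}

\begin{lemma}\label{L2}
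Assume \textup{(H1)--(H3)} and fix $R$. Each of these equations has a unique adapted $L^2$-continuous solution. If $X$ is any of the three solutions and $2\le p<\infty$, then
\begin{equation}\label{mom}
\E\sup_t\|X(t)\|_{H^\nu}^p\le C_p,\qquad\E\|X(t)-X(t')\|_2^p\le C_p|t-t'|^{\nu p}.
\end{equation}
Moreover,
\begin{equation}\label{conv}
\E\sup_t\|X_n-X_n'\|_2^2\le CM^{-\nu},\qquad\lim_{n\to\infty}\E\sup_t\|X_n-X^R\|_2^2=0 .
\end{equation}
Two locally bounded solutions of \eqref{cp} agree as long as both are defined.
\end{lemma}

\begin{proof}
Take the factor $JE(t,0)$ out of the integrals. Then BDG and \eqref{n1} give
\[\E\sup_{t\le t_1}\|\cI(g)(t)\|^p_{H^\nu}\le C_p\int_0^{t_1}\E\|g(s)\|_2^p\,ds,\]
and likewise for $\cI_n$ and $\cI_n^{\rm low}$. The map $F_R$ is Lipschitz on $L^2$. Picard iteration and Gronwall's lemma give existence, uniqueness and the first bound in \eqref{mom}. After stopping, they also give the last assertion.

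For $t'<t$, the increment $\cI(g)(t)-\cI(g)(t')$ is an integral over $[0,t]$ with the operator $K(t,s)-K(t'\vee s,s)$. The second bound in \eqref{mom} thus follows from Lemma \ref{lin}(a).

The function $G(x,X)=\sigma_R(t,x,X)-\sigma_R(t,x,0)$ satisfies
\[|G(x,X)-G(y,Y)|\le C|X-Y|+C\min(1,|x-y|)\,|X|.\]
The description of $H^\kappa$ by differences gives $\|\sigma_R(X)\|_{H^\kappa}\le C(1+\|X\|_{H^\kappa})$. By \eqref{n2}, the integral against $\Xi''$ in the equation for $X_n$ has mean square $O(M^{-\nu})$ in $C([0,T];L^2)$. Gronwall's lemma proves the first claim in \eqref{conv}.

The second claim follows in the same way from $\|(1-P_n)X^R\|_2\le n^{-\nu}\|X^R\|_{H^\nu}$ and
\[\E\int_0^T\!\!\int\big\|(e_\xi-1_{|\xi|\le n}e_{\xi^{(n)}})\,\sigma_R(X^R)\big\|^2_{H^{-\ell}}\,\mu(d\xi)\,ds\to0 .\]
This limit holds by dominated convergence, since $\|e_{\xi^{(n)}}g\|_{H^{-\ell}}\le C\|e_\xi g\|_{H^{-\ell}}$.
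\end{proof}

\section{Random-field solutions for semilinear SPDEs}\label{s4}

Assume (H1)--(H3), and fix $T$ and $R$. We treat two cases together:
\begin{itemize}
\item[(i)] $\|\cdot\|_*$ is the norm of $C^\alpha(\Rd)$, for some $0<\alpha<\nu$;
\item[(ii)] $\|\cdot\|_*=\|\cdot\|_\infty$, and $F$ is a polynomial in $X$.
\end{itemize}
The process $X_n$ has bounded Fourier support, so it is continuous for $\|\cdot\|_*$. Let
\[S_n=T\wedge\inf\{t:\|X_n(t)\|_*\ge R\}.\]
Our aim is to bound a stronger norm of $X_n$ up to time $S_n$, uniformly in $n$. In the next two subsections we write $X,X',S,\cI$ for $X_n,X_n',S_n,P_n\cI_n$, and we absorb $P_n$ into $Z$, $K$ and $K^\sharp$.

\subsection{Approximation by polynomial fields}
Given $N$, we use the splitting of Subsection \ref{poly} with
\[M=N^{(2d+4)/\nu}.\]
In the next statement the accuracy $a$ is arbitrary, while the power of $N$ in the width does not depend on $a$.

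\begin{proposition}\label{approx}
For every $a>0$ there are $D,C,N_0$ and $c>0$, independent of $n$, with the following property. For each $N\ge N_0$ there are a process $U\in\cP(D,CNM)$ and a decreasing family of events $(A_t)_{t\le T}$ such that:
\begin{itemize}
\item[(1)] outside an event of probability at most $CN^{-c}$, $A_t$ occurs for all $t<S$;
\item[(2)] $\E\big[1_{A_t}\|X(t)-U(t)\|_2^2\big]\le CN^{-2a}$ for all $t\le T$;
\item[(3)] if $V$ has degree at most $D$, then $[V]\le N[1_{A_t}V]$ almost surely on $A_t$.
\end{itemize}
\end{proposition}

\begin{proof}
Choose an integer $r\ge2$, with $\alpha r\ge a$ in case (i) and $r\ge\deg F$ in case (ii). Set
\[q_1=\frac d\kappa,\quad\frac1{q_0}=\frac12-\frac1{q_1},\quad b=\frac{\kappa}{2rq_1},\quad i_0=\lceil a/b\rceil,\quad D=(r+1)^{i_0}.\]
Then $H^\kappa\subset L^{q_0}$. Define $\eta$ by $C_D\eta^{-D-1/2}=N^b$, with $C_D$ from \eqref{remez}. Thus $\eta$ is a constant times a negative power of $N$.

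\smallskip
\emph{Step 1: a background which depends only on $\omega'$.} Let
\[S^*=S\wedge\inf\big\{t:\|X(t)-X'(t)\|_2\ge N^{-d-1}\ \text{or}\ \|X(t)\|_{H^\nu}\ge N^\kappa\big\}.\]
By Lemma \ref{L2}, $\P(S^*<S)\le CN^{-2}$. Define
\[\pi(t)=\P''(S^*>t),\qquad G_t=\{\pi(t)\ge\eta\},\qquad A_t=G_t\cap\{t<S^*\}.\]
Both families of events are adapted and decreasing, and $G_t$ depends only on $\omega'$.

The function $\pi$ is nonincreasing and right-continuous. So $t_*=\inf\{t:\pi(t)<\eta\}$, which depends only on $\omega'$, satisfies $\P''(S^*>t_*)=\pi(t_*)\le\eta$. If $S^*\le t_*$, then $G_t$ occurs for all $t<S^*$. This proves (1). By \eqref{remez},
\begin{equation}\label{rem2}
[V]\le N^b[1_{A_t}V]\quad\text{on }G_t
\end{equation}
for every $V$ of degree at most $D$. This proves (3).

Put $\bar X=P_NX'$ and
\[v=X-\bar X=(1-P_N)X+P_N(X-X').\]
For $t<S^*$, Bernstein's inequality gives
\[\|v\|_2\le CN^{-\kappa},\qquad\|v\|_{H^\kappa}+\|v\|_\infty\le C,\]
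and in case (i) also $\|v\|_\infty\le CN^{-\alpha}$. By interpolation,
\begin{equation}\label{vsmall}
\|v(t)\|_q\le CN^{-4b}\quad\text{on }A_t,\qquad2\le q\le rq_1 .
\end{equation}
For $t<S^*$ we also have $\|\bar X(t)\|_\infty\le C$ and $\|\bar X(t)\|_2\le CN$. These two bounds involve only $\omega'$, so they hold almost surely on all of $G_t$.

\smallskip
\emph{Step 2: Taylor expansion.} For $|\beta|\le r$ define
\[c_\beta(t)=\frac{1_{G_t}}{\beta!}\,P_{N^2}\big(\partial_X^\beta F(t,\cdot,\bar X(t))\big).\]
These are adapted fields on $\Omega'$. Write
\[\sum_{|\beta|\le r}c_\beta Y^\beta=c_0+c_1Y+Q(Y),\]
where $Q$ collects the terms of degrees $2,\dots,r$. On $G_t$, Bernstein's inequality, the chain rule and (H3) give, for all $j$,
\[\|\partial_X^\beta F(\bar X)\|_{C^j}\le C_jN^j,\qquad\|F(\bar X)\|_{H^j}\le C_jN^{j+1}.\]
Hence $\|c_\beta\|_\infty\le C$ and $\|\nabla c_\beta\|_\infty\le CN$. The cutoff $P_{N^2}$ changes each coefficient by $O(N^{-\infty})$ in $L^\infty$, and it changes $F(\bar X)$ by $O(N^{-\infty})$ in $L^2$. The Taylor remainder vanishes in case (ii). In case (i) its $L^2$ norm is at most $C\|v\|_\infty^r\|v\|_2$. Since $F_R(X)=F(X)$ for $t<S$, we conclude that
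\begin{equation}\label{taylor}
\|F_R(X)-c_0-c_1v-Q(v)\|_2\le CN^{-a}\quad\text{on }A_t .
\end{equation}

\smallskip
\emph{Step 3: the equation for $v$.} Let $\cI^\sharp$ be $\cI$ with $K^\sharp$ in place of $K$. Write $\cI^\sharp=\cI'+\cI''$, where $\cI''$ is the integral against $\Xi''$, and $\cI'$ contains the drift and the integral against $\Xi'$. For $\varpi\ge1$ set
\[\tn f=\sup_{t\le T}e^{-\varpi t}\big(\E\,1_{A_t}\|f(t)\|^2_{H^\kappa}\big)^{1/2},\]
and define $\tn f_0$ in the same way with $L^2$ in place of $H^\kappa$.

We have $A_t\subset A_s$ for $s\le t$. On $A_t$, an integral over $[0,t]$ is therefore unchanged if its integrand is multiplied by $1_{A_s}$. The It\^o isometry, \eqref{n1} and \eqref{n2} then give
\begin{equation}\label{Ibounds}
\tn{\cI'g}+\tn{\cI''g}\le C\varpi^{-1/2}\tn g_0,\qquad\tn{\cI''g}\le CM^{-\nu/2}\tn g .
\end{equation}
Fix $\varpi$, independent of $N$ and $n$, so that $\cL f=\cI'(c_1f)$ satisfies $\tn{\cL f}\le\frac12\tn f$. Multiplication by $c_1$ has norm at most $CN$ on $H^\kappa$, so
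\begin{equation}\label{high}
\tn{\cI''(c_1f)}\le CN^{-1}\tn f .
\end{equation}
Let $f_0=P_NZ-\bar X+\cI^\sharp(c_0)$. By Lemma \ref{alg}, $f_0\in\cP(1,CM)$. From \eqref{taylor}, Lemma \ref{lin}(b) and the smoothness of $Z$ we obtain
\begin{equation}\label{veq}
v=\cL v+f_0+\cI''(c_1v)+\cI^\sharp(Q(v))+\mathcal R,\qquad\tn{\mathcal R}\le CN^{-a}.
\end{equation}

\smallskip
\emph{Step 4: truncation within the polynomial class.} A polynomial approximation of $v$ need not share the smallness \eqref{vsmall}. We now restore this smallness without raising the degree.

Let $V\in\cP(D',\rho)$ with $D'\le D$ and $\rho\ge1$. At each time $t$ define
\[\mathcal B=\big\{x:[V](x)>2N^b[1_{A_t}v](x)\big\},\qquad V^\flat=\Pi_\rho(1_{\mathcal B^c}V).\]
The set $\mathcal B$ is adapted and depends only on $\omega'$. Hence $V^\flat\in\cP(D',2\rho)$ and $V-V^\flat=\Pi_\rho(1_{\mathcal B}V)$. By Lemma \ref{est}(a),(c), together with \eqref{mink} and \eqref{vsmall},
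\begin{equation}\label{flat1}
\big(\E''\|V^\flat\|_q^p\big)^{1/p}\le C_pN^{-3b},\qquad2\le q\le rq_1,\quad p<\infty .
\end{equation}
On $G_t$ and for $x\in\mathcal B$, inequality \eqref{rem2} gives
\[[V]\le N^b[1_{A_t}(V-v)]+\tfrac12[V].\]
Thus $1_{\mathcal B}[V]\le2N^b[1_{A_t}(V-v)]$ on $G_t$. Using Lemma \ref{est}(a),(c) and \eqref{mink} again, we find
\begin{equation}\label{flat2}
\E''\|V-V^\flat\|_{q_0}^2\le CN^{2b}\,\E''\big[1_{A_t}\|V-v\|^2_{H^\kappa}\big]\quad\text{on }G_t .
\end{equation}

Let $\mathcal E_t$ be the event that $\|V^\flat(t)\|_q\le N^{-2b}$ for both $q=q_1$ and $q=(r-1)q_1$. By \eqref{flat1}, $\P(\mathcal E_t^c)=O(N^{-\infty})$. On $A_t$,
\[|Q(v)-Q(V^\flat)|\le C|v-V^\flat|\,\big(|v|+|V^\flat|+|V^\flat|^{r-1}\big).\]
On $A_t\cap\mathcal E_t$, H\"older's inequality bounds the $L^2$ norm of the right-hand side by $CN^{-2b}\|v-V^\flat\|_{q_0}$. By \eqref{vsmall} and \eqref{flat1}, the variable $1_{A_t}\|Q(v)-Q(V^\flat)\|_2$ has a bounded fourth moment. So $A_t\setminus\mathcal E_t$ contributes $O(N^{-\infty})$ to its mean square. Together with \eqref{flat2} this yields
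\begin{equation}\label{Q}
\tn{Q(v)-Q(V^\flat)}_0\le CN^{-b}\tn{v-V}+O(N^{-\infty}).
\end{equation}

\smallskip
\emph{Step 5: iteration.} Set $V_0=0$ and, for $i<i_0$,
\[V_{i+1}=\sum_{0\le j<N}\cL^j\Big(f_0+\cI''(c_1V_i)+\cI^\sharp\big(Q(V_i^\flat)\big)\Big).\]
By Lemma \ref{alg}, $\cL$ does not raise the degree, and it adds at most $4N^2+M\le5M$ to the width. By induction $V_i\in\cP((r+1)^i,\rho_i)$, where $\rho_0=1$ and $\rho_{i+1}=2r\rho_i+CNM$. In particular Step 4 applies to each $V_i$.

Iterating \eqref{veq} gives
\[v=\sum_{0\le j<N}\cL^j\Big(f_0+\cI''(c_1v)+\cI^\sharp(Q(v))+\mathcal R\Big)+\cL^{\lceil N\rceil}v .\]
Subtract the two formulas, and use \eqref{Ibounds}, \eqref{high}, \eqref{Q} and $\tn v\le C$. The result is
\[\tn{v-V_{i+1}}\le CN^{-b}\tn{v-V_i}+CN^{-a}.\]
Hence $\tn{v-V_{i_0}}\le CN^{-a}$. The process $U=\bar X+V_{i_0}$ lies in $\cP(D,CNM)$ and satisfies (2).
\end{proof}

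\subsection{The a priori estimate}

\begin{proposition}\label{apriori}
For every $0<\theta<\nu$,
\[\lim_{R'\to\infty}\ \sup_n\ \P\big(\|X_n\|_{C^\theta([0,S_n]\times\Rd)}>R'\big)=0 .\]
The limit is uniform over families of $F$ which satisfy \textup{(H3)} uniformly, with a fixed degree in case \textup{(ii)}.
\end{proposition}

\begin{proof}
Let $\varepsilon=(\nu-\theta)/3$. For a large dyadic number $\lambda$ set $N=\lambda^\delta$ and $h=\lambda^{-(d+2)/\varepsilon}$. First choose $\delta>0$, depending only on $d,\nu,\varepsilon$, so that
\[N^3(NM)^{d/2}\le\lambda^\varepsilon .\]
Then choose $p\ge d/\varepsilon$ and $a$, independent of $\lambda$, so large that
\begin{equation}\label{choice}
h^{-2}\big(N^{-p}+\lambda^dh^{-2}N^{-2a}\big)\le2\lambda^{-1}.
\end{equation}
Let $U$ and $A_t$ be given by Proposition \ref{approx}. For grid times $t'<t$ in $h\mathbb Z\cap[0,T]$ put
\[Y=\Delta_\lambda(X(t)-X(t')),\qquad Y^\sharp=\Delta_\lambda(U(t)-U(t')),\qquad y=\min(\lambda^{-1},t-t')^\nu .\]
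Note that $y\ge h$. We have $\E\|Y\|_2^p\le Cy^p$ by \eqref{mom}. Since $A_t\subset A_{t'}$, we also have $\E[1_{A_t}\|Y-Y^\sharp\|_2^2]\le CN^{-2a}$.

There are $O(h^{-2})$ pairs of grid times. By Markov's inequality and \eqref{choice}, outside an event of probability $O(\lambda^{-1})$ all pairs satisfy
\begin{align*}
\E''\|Y\|_2^2&\le N^2y^2,&\E''\big[1_{A_t}\|Y-Y^\sharp\|_2^2\big]&\le h^2,\\
\|Y^\sharp\|_p&\le N\big(\E''\|Y^\sharp\|_p^p\big)^{1/p},&1_{A_t}\|Y-Y^\sharp\|_2&\le\lambda^{-d/2}h .
\end{align*}
Discard also the exceptional event of Proposition \ref{approx}(1), and let $t<S$. By Proposition \ref{approx}(3),
\[\|[Y^\sharp]\|_2\le N\|[1_{A_t}Y^\sharp]\|_2\le N(Ny+h)\le2N^2y .\]
The field $Y^\sharp$ has degree at most $D$ and width at most $CNM$. Lemma \ref{est}(a),(b) therefore gives
\[\|Y^\sharp\|_p\le CN^3(NM)^{d/2}y\le C\lambda^\varepsilon y.\]
By Bernstein's inequality,
\[\|Y\|_\infty\le C\lambda^{d/p}\|Y^\sharp\|_p+Ch\le C\lambda^{2\varepsilon}y\le C\lambda^{-\varepsilon}\min(\lambda^{-1},t-t')^\theta .\]

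We now leave the grid. By \eqref{mom} and Kolmogorov's criterion, there is a random variable $\Upsilon$ with $\E\Upsilon\le C$ such that $\|X(t)-X(t')\|_2\le\Upsilon|t-t'|^{\nu-\varepsilon}$ for all $t,t'$. If $|t-t'|\le h$, then
\[\|\Delta_\lambda(X(t)-X(t'))\|_\infty\le C\Upsilon\lambda^{d/2}h^\varepsilon|t-t'|^\theta\le C\Upsilon\lambda^{-1}|t-t'|^\theta .\]
A longer interval can be split at its first and last grid points. Consequently, for all $t,t'\le S$,
\[\|\Delta_\lambda(X(t)-X(t'))\|_\infty\le C(1+\Upsilon)\,\lambda^{-\varepsilon}\min(\lambda^{-1},|t-t'|)^\theta .\]
This holds simultaneously for all dyadic $\lambda>\lambda_0$, outside an event of probability at most $C(\lambda_0^{-1}+\lambda_0^{-c\delta})$.

Summation over $\lambda$ bounds $(1-P_{\lambda_0})(X-X(0))$ in $C^\theta([0,S]\times\Rd)$ by $C(1+\Upsilon)$. Bernstein's inequality bounds $P_{\lambda_0}(X-X(0))$ by $C(\lambda_0)\Upsilon$, and $X(0)$ is bounded in $C^1$. Let first $R'$ and then $\lambda_0$ tend to infinity. All constants depend on $F$ only through the bounds in (H3) and, in case (ii), the degree.
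\end{proof}

\subsection{Random-field solutions for equations of arbitrary order}

\begin{theorem}\label{main}
Let $d\ge1$ and assume \textup{(H1)--(H3)}. There are a stopping time $\tau$, almost surely positive, and a locally bounded solution $u$ of \eqref{cp} on $[0,\tau)$ with the following properties.
\begin{itemize}
\item[(a)] Almost surely, $Ju\in C^\theta([0,t]\times\Rd)$ for all $t<\tau$ and all $0<\theta<\nu$.
\item[(b)] Any locally bounded solution agrees with $u$ as long as both are defined.
\item[(c)] Almost surely on $\{\tau<\infty\}$,
\[\sup_{t<\tau}\|Ju(t)\|_{C^\alpha(\Rd)}=\infty\quad\text{for every }\alpha\in(0,1).\]
If $\gamma$ and $\sigma$ are polynomials in $Ju$, then also $\sup_{t<\tau}\|Ju(t)\|_\infty=\infty$ almost surely on this event.
\item[(d)] Suppose that the problem with $\sigma=0$ has a solution on $[0,T]$ with $Ju\in C([0,T];H^z)$ for all $z$. If $\sigma$ is replaced by $\epsilon\sigma$, then $\P(\tau>T)\to1$ as $\epsilon\to0$.
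\end{itemize}
\end{theorem}

\begin{remark}
By (a), $u$ is an adapted continuous random field. Testing the mild equation with an approximate identity centered at $x$ shows that \eqref{mild} holds at every point $(t,x)$, on $\{t<\tau\}$. The right-hand side is understood as the limit of the expressions obtained by mollifying $\Lambda$, as in \cite{Da,CD}.
\end{remark}

\begin{remark}
Neither (H2) nor the range of $\theta$ can be improved for the wave equation; see also \cite{KS}. Indeed, let $(\partial_t^2-\Delta)u=\dot\Xi$ with zero data, and let $t>0$. Then $u(t,\cdot)$ is stationary and Gaussian, with spectral measure comparable to $\jap\xi^{-2}\mu(d\xi)$. Suppose that it is $\theta$-H\"older near the origin with positive probability. By \eqref{remez}, $\E|u(t,x)-u(t,0)|^2\le C|x|^{2\theta}$ for small $x$. Integration against $|x|^{-d-2\nu}dx$ gives (H2) for every $\nu<\theta$.
\end{remark}

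\begin{remark}
The time $\tau$ can be finite even when all derivatives of $F$ are bounded. For $d\ge11$ and $\sigma=0$, Tao \cite{Ta} constructed a system of two wave equations with such a nonlinearity whose solution becomes unbounded in finite time.
\end{remark}

\begin{proof}[Proof of Theorem \ref{main}]
Fix one of the norms $\|\cdot\|_*$ and let $R>\|Z(0)\|_*$. Let $T>0$ and $0<\theta<\nu$, with $\theta>\alpha$ in case (i). Define the stopping time
\[\tau_R=\inf\{t:\|X^R(t)\|_*\ge R\},\]
where the norm is allowed to be infinite.

By \eqref{conv}, along a subsequence $X_n\to X^R$ in $C([0,T];L^2)$ almost surely. Along this subsequence let
\[\Theta=\liminf_n\|X_n\|_{C^\theta([0,S_n]\times\Rd)}.\]
By Fatou's lemma, $\P(\Theta>R')$ is at most the supremum in Proposition \ref{apriori}. In particular $\Theta<\infty$ almost surely.

Fix such a sample point. Pass to a further subsequence which realizes $\Theta$ and along which $S_n$ converges to some $S_\infty$. The functions $X_n(\cdot\wedge S_n)$ are bounded in $C^\theta$, and they converge to $X^R(\cdot\wedge S_\infty)$ in $C([0,T];L^2)$. For some $\vartheta\in(0,1)$ we have the interpolation inequality
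\begin{equation}\label{interp}
\|g\|_*\le C\|g\|_2^{\vartheta}\|g\|_{C^\theta}^{1-\vartheta}.
\end{equation}
So the convergence also holds in $\|\cdot\|_*$, uniformly in time. It follows that $X^R$ has norm at most $\Theta$ in $C^\theta([0,S_\infty]\times\Rd)$, and that $\|X^R(t)\|_*$ is continuous on $[0,S_\infty]$. Furthermore, either $S_\infty=T$ or $\|X^R(S_\infty)\|_*=R$. In both cases $\tau_R\wedge T\le S_\infty$. Since $T$ is arbitrary, almost surely
\begin{equation}\label{exit}
\tau_R>0,\qquad\|X^R\|_{C^\theta([0,\tau_R\wedge T]\times\Rd)}\le\Theta,\qquad\|X^R(\tau_R)\|_*=R\ \text{ if }\tau_R<\infty .
\end{equation}

Up to time $\tau_R$ we have $F_R(X^R)=F(X^R)$. By uniqueness the processes $X^R$, $R\in\mathbb N$, are consistent, and $\tau_R$ increases strictly while it is finite. They define a locally bounded solution on $[0,\tau)$, where $\tau=\lim_R\tau_R$. Now (a) follows from \eqref{exit}, and (b) from Lemma \ref{L2}. Also by \eqref{exit}, $\|Ju(t)\|_*$ is unbounded on $[0,\tau)$ when $\tau<\infty$.

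Suppose that another admissible norm leads to the time $\tilde\tau$. On $\{\tau<\tilde\tau\}$, properties (a) and (b) for the second solution would make $\|Ju(t)\|_*$ bounded on $[0,\tau]$. This is impossible, and by symmetry $\tau=\tilde\tau$ almost surely. Taking a sequence $\alpha\downarrow0$ in case (i), and using case (ii) for polynomials, proves (c).

For (d), let $X^{\det}$ be the deterministic solution, and choose $R>1+\sup_{t\le T}\|X^{\det}(t)\|_*$. By Gronwall's lemma, $X^R\to X^{\det}$ in $C([0,T];L^2)$ in probability as $\epsilon\to0$. By Proposition \ref{apriori}, the variables $\Theta$ are bounded in probability, uniformly for $|\epsilon|\le1$. Then \eqref{interp} gives
\[\sup_{t\le\tau_R\wedge T}\|X^R(t)-X^{\det}(t)\|_*\to0\quad\text{in probability}.\]
By \eqref{exit}, $\P(\tau_R\le T)\to0$.
\end{proof}

\subsection{Unbounded coefficients, and comparison with function-valued solutions}\label{cones}
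Let $c_*$ exceed the propagation speed of $L$ on $[0,T]$. For $R_0>0$ consider the cone $\cC$ with sections $\cC_t=\{|x|\le R_0+c_*(T-t)\}$, $0\le t\le T$. Then
\begin{equation}\label{speed}
1_{\cC_t}K(t,s)=1_{\cC_t}K(t,s)1_{\cC_s}.
\end{equation}
The mild equation thus makes sense in $\cC$, and it involves only the values of the coefficients and the data there.

\begin{corollary}\label{cor}
Assume \textup{(H2)}. Let $L$ be strictly hyperbolic, with principal part independent of $x$. Let its coefficients, $\gamma$, $\sigma$ and the $u_j$ be smooth, with no restriction on their growth. For every cone $\cC$ there is a stopping time $\tau_\cC>0$ such that \eqref{cp} has a unique locally bounded solution in $\cC\cap\{t<\tau_\cC\}$. There $Ju$ is locally H\"older continuous of every order $\theta<\nu$.

If $F$ is Lipschitz in $X$, uniformly on $\cC$, then this solution is the restriction of any function-valued solution with $\sup_{t\le T}\E\|Ju(t)\|^2_{L^2(\cC_t)}<\infty$.
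\end{corollary}

\begin{proof}
Multiply the lower order coefficients, $F$ and the data by a function in $C_0^\infty(\Rd)$ which equals $1$ near $\cC_0$. Theorem \ref{main} applies to the resulting problem. By \eqref{speed}, the Gronwall argument for uniqueness can be carried out in the norms of $L^2(\cC_t)$. This proves the remaining claims.
\end{proof}

In particular, consider the wave equation with smooth Lipschitz $\gamma(u)$, $\sigma(u)$, smooth data, and the noise of Example \ref{ex}. In every dimension, its function-valued solution is almost surely locally H\"older continuous, of all orders below $1-\beta/2$, in a random neighbourhood of $\{t=0\}$.

\section{Principal parts depending on the space variable}\label{s5}

In this section $m=2$ and $k=0$. The operator $L$ is uniformly strictly hyperbolic, and its coefficients are smooth and bounded with all their derivatives. Lemma \ref{lin}(a) and \eqref{speed} remain true. Under Dalang's condition $\int\jap\xi^{-2}\mu(d\xi)<\infty$, estimate \eqref{n1} holds with $\nu=0$. For Lipschitz $\gamma$ and $\sigma$, Picard iteration in $L^2(\Omega\times\cC_t)$ therefore gives a unique global function-valued solution.

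\begin{theorem}\label{counter}
Let $d\ge4$. There are such an operator $L$, and a noise satisfying \textup{(H2)} for all $\nu<1/2$, with the following properties for every $t\in(0,1)$.
\begin{itemize}
\item[(a)] Let $Lu^{(1)}=\dot\Xi$ and $Lu^{(2)}=u^{(1)}\dot\Xi$, with zero data. Almost surely, $u^{(2)}(t,\cdot)$ is essentially unbounded in every neighbourhood of the origin.
\item[(b)] Let $Lu=u\dot\Xi$, with $u(0)=1$ and $\partial_tu(0)=0$. Then $x\mapsto\E|u(t,x)|^2$ is essentially unbounded in every neighbourhood of the origin.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to take $d=4$, since one can add variables on which nothing depends. Write $x=(x_1,y)$ with $y\in\R^3$. Let $\dot\Xi(t,x)=\dot W(t,x_1)$, where $W$ is a space-time white noise on $\R_+\times\R$. Then $\Gamma=\delta_0(dx_1)\,dy$, and $\mu$ is a multiple of Lebesgue measure on the $\xi_1$-axis. So (H2) holds for $\nu<1/2$.

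Choose a smooth $f\ge0$, bounded with all its derivatives, such that each interval $(0,t)$ contains open intervals $I<I'$ with $f=0$ on $I$ and $f>0$ on $I'$. A sum of small separated bumps accumulating at $0$ has this property. Let $\psi(t,y)=f(t)\chi(y)|y|^2$, where $\chi\in C_0^\infty(\R^3)$ equals $1$ for $|y|\le1$. Define
\[L=(\partial_t+\psi_t\partial_{x_1})^2-\partial_{x_1}^2-\sum_{j=1}^3(\partial_{y_j}+\psi_{y_j}\partial_{x_1})^2 .\]
This operator belongs to the class under consideration. In the coordinates $(t,z,y)$, with $z=x_1-\psi(t,y)$, it is the flat wave operator, and the noise becomes $\dot W(t,z+\psi(t,y))$. We work in these coordinates. In the open light cone the fundamental solution is the smooth function
\begin{equation}\label{G}
G(r,z,y)=-\frac1{4\pi^2}\,(r^2-z^2-|y|^2)^{-3/2}.
\end{equation}

Fix $t\in(0,1)$ and intervals $I<I'$ in $(0,t)$ as above. Let $\phi_\epsilon\ge0$ be an even smooth approximate identity supported in the ball of radius $\epsilon$. Put $G_\epsilon=G*\phi_\epsilon$ and $Y_\epsilon=\langle u^{(2)}(t),\phi_\epsilon\rangle$. The variable $Y_\epsilon$ is a double It\^o integral. We claim that $\E Y_\epsilon^2\to\infty$ as $\epsilon\to0$.

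Since $\psi=0$ on $I$, the noise acting during $I$ does not depend on $y$. Its contribution to $u^{(1)}$ at a later time $s$ is given by d'Alembert's formula:
\[\frac12\int_I\int_\R1_{\{|z-a|<s-s'\}}\,W(ds',da).\]
Double integrals over disjoint sets of ordered times are orthogonal. Hence $\E Y_\epsilon^2$ is at least the integral of $k_\epsilon^2$ over $I\times I'\times\R^2$, where
\[k_\epsilon(s',s,a,b)=\frac12\int_{\R^3}G_\epsilon\big(t-s,b-f(s)|y|^2,y\big)\,1_{\{|b-f(s)|y|^2-a|<s-s'\}}\,dy .\]
Here we used that $|y|<1$ on the support of $G_\epsilon(t-s)$ when $\epsilon$ is small.

Fix $s'\in I$ and $s\in I'$. Put $r=t-s$, $z_0=a-(s-s')$ and $\varrho_0=(r^2-z_0^2)^{1/2}$. For $a$ in a nonempty open interval, on which $z_0$ is slightly larger than $-r$, we have
\[z_0<0,\qquad0<f(s)\varrho_0^2<\min\big(2(s-s'),|z_0|\big).\]
For such $a$, let $b=z_0+f(s)\varrho^2$ with $0<\varrho<\varrho_0$. Then $b<0$, and the indicator function in $k_\epsilon$ is that of $\{|y|<\varrho\}$. The function
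\[g(\varsigma)=r^2-\varsigma^2-(b-f(s)\varsigma^2)^2\]
decreases on $[0,\varrho]$ to the value $\varrho_0^2-\varrho^2>0$. The surface of integration thus lies in a compact subset of the open light cone. By \eqref{G},
\[\lim_{\epsilon\to0}|k_\epsilon|=\frac1{2\pi}\int_0^\varrho g(\varsigma)^{-3/2}\varsigma^2\,d\varsigma .\]
We have $g(\varsigma)\le g(\varrho)+C(\varrho-\varsigma)\le C(\varrho_0-\varsigma)$. So the limit is at least $c(\varrho_0-\varrho)^{-1/2}$ for $\varrho$ close to $\varrho_0$. Its square is not integrable with respect to $db=2f(s)\varrho\,d\varrho$. Fatou's lemma proves the claim.

If (a) failed, there would be an event of positive probability on which $|Y_\epsilon|$ is bounded by a constant for all small $\epsilon$. Then \eqref{remez} with $D=2$ would bound $\E Y_\epsilon^2$, contradicting the claim.

In (b), the projection of $u$ on the second Wiener chaos is $u^{(2)}$. Therefore
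\[\int\phi_\epsilon\,\E|u(t)|^2\,dz\,dy\ \ge\ \E\langle u(t),\phi_\epsilon\rangle^2\ \ge\ \E Y_\epsilon^2\to\infty .\qedhere\]
\end{proof}

The restriction $d\ge4$ in (b) is sharp. This follows by combining Dalang's argument \cite{Da} with Hadamard's form of the fundamental solution.

\begin{proposition}\label{low}
Let $d\le3$ and assume Dalang's condition. Let the data be smooth, and let $\gamma,\sigma$ be uniformly Lipschitz in $u$ and bounded at $u=0$. For every cone $\cC$ there is $T_0>0$ such that, for all $p<\infty$,
\[\sup_{t\le T_0}\ \operatorname*{ess\,sup}_{x\in\cC_t}\ \E|u(t,x)|^p<\infty .\]
\end{proposition}

\begin{proof}
By adding variables we may assume $d=3$. Let $\Sigma(t,x;s,y)$ be the squared geodesic distance for the Lorentzian metric of $L$, taken positive in timelike directions. By \cite[Chapter 4]{Fr} and compactness, there is $T_0>0$ such that, for $(t,x)\in\cC$ and $0<r=t-s\le T_0$, the kernel $\Lambda$ is a combination of $\delta(\Sigma)$ and $1_{\{\Sigma>0\}}$ with bounded coefficients. Hence $|\Lambda(t,s,x,dy)|\le C\mathfrak m_x(dy)$, where
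\[\mathfrak m_x(dy)=\big(\delta(\Sigma)+1_{\{\Sigma>0\}}\big)\,dy .\]
The function $r^{-2}\Sigma(t,x;t-r,x+r\omega)$ is smooth up to $r=0$. At $r=0$ it vanishes simply on an ellipsoid in the variable $\omega$. After reducing $T_0$, its zero sets therefore have curvature bounded below. Stationary phase gives
\[|\widehat{\mathfrak m_x}(\xi)|\le Cr(1+r|\xi|)^{-1}\le C\jap\xi^{-1}.\]

Let $\phi$ be a smooth probability density supported in $\cC_t$. Since $\nabla_x\Sigma\ne0$ on $\{\Sigma=0\}$, the average $\mathfrak m=\int\phi(x)\mathfrak m_x\,dx$ is a bounded nonnegative function. It is supported in $\cC_s$ and obeys the same Fourier bound. Thus
\[\int\mathfrak m\,dy\le C,\qquad\int(\mathfrak m*\tilde{\mathfrak m})\,d\Gamma=\int|\widehat{\mathfrak m}|^2\,d\mu\le C .\]
For $p\ge2$ and the Picard iterates $u^j$, put $\Psi_j(t)=\operatorname*{ess\,sup}_{x\in\cC_t}\|u^j(t,x)\|^2_{L^p(\Omega)}$. Since $\Gamma\ge0$, the BDG and Minkowski inequalities give
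\[\|\langle u^{j+1}(t),\phi\rangle\|^2_{L^p(\Omega)}\le C+C\int_0^t\Psi_j(s)\,ds,\]
with $C$ independent of $\phi$. By Lebesgue differentiation and Fatou's lemma, the same bound holds for $\Psi_{j+1}(t)$. The $\Psi_j$ are therefore uniformly bounded on $[0,T_0]$, and we let $j\to\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACS} A. Ascanelli, S. Coriasco, A. S\"u\ss, \emph{Solution theory to semilinear hyperbolic stochastic partial differential equations with polynomially bounded coefficients}, arXiv:1610.01208.

\bibitem{ACS2} A. Ascanelli, S. Coriasco, A. S\"u\ss, \emph{Random-field solutions of weakly hyperbolic stochastic partial differential equations with polynomially bounded coefficients}, J. Pseudo-Differ. Oper. Appl. 11 (2020).

\bibitem{AS} A. Ascanelli, A. S\"u\ss, \emph{Random-field solutions to linear hyperbolic stochastic partial differential equations with variable coefficients}, Stochastic Process. Appl. 128 (2018); arXiv:1401.5783.

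\bibitem{BS} R. M. Balan, J. Song, \emph{Hyperbolic Anderson model with space-time homogeneous Gaussian noise}, arXiv:1602.07004.

\bibitem{BOP} \'A. B\'enyi, T. Oh, O. Pocovnicu, \emph{Wiener randomization on unbounded domains and an application to almost sure well-posedness of NLS}, arXiv:1405.7326.

\bibitem{Br} B. Bringmann, \emph{Almost sure local well-posedness for a derivative nonlinear wave equation}, Int. Math. Res. Not. (2021); arXiv:1809.00220.

\bibitem{CW} A. Carbery, J. Wright, \emph{Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\R^n$}, Math. Res. Lett. 8 (2001), 233--248.

\bibitem{CD} D. Conus, R. C. Dalang, \emph{The non-linear stochastic wave equation in high dimensions}, Electron. J. Probab. 13 (2008), 629--670.

\bibitem{Da} R. C. Dalang, \emph{Extending the martingale measure stochastic integral with applications to spatially homogeneous s.p.d.e.'s}, Electron. J. Probab. 4 (1999), no. 6.

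\bibitem{DQ} R. C. Dalang, L. Quer-Sardanyons, \emph{Stochastic integrals for spde's: a comparison}, Expo. Math. 29 (2011), 67--109.

\bibitem{DS} R. C. Dalang, M. Sanz-Sol\'e, \emph{H\"older--Sobolev regularity of the solution to the stochastic wave equation in dimension three}, Mem. Amer. Math. Soc. 199 (2009), no. 931.

\bibitem{DZ} G. Da Prato, J. Zabczyk, \emph{Stochastic Equations in Infinite Dimensions}, 2nd ed., Cambridge University Press, 2014.

\bibitem{DNY} Y. Deng, A. R. Nahmod, H. Yue, \emph{Random tensors, propagation of randomness, and nonlinear dispersive equations}, Invent. Math. 228 (2022), 539--686.

\bibitem{Fr} F. G. Friedlander, \emph{The Wave Equation on a Curved Space-Time}, Cambridge University Press, 1975.

\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators III}, Springer, 1985.

\bibitem{HT} J. Huang, W. Tao, \emph{Three-dimensional stochastic wave equation with non-Lipschitz coefficients}, arXiv:2608.06646.

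\bibitem{Ja} S. Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press, 1997.

\bibitem{JMR} J.-L. Joly, G. M\'etivier, J. Rauch, \emph{Coherent and focusing multidimensional nonlinear geometric optics}, Ann. Sci. \'Ecole Norm. Sup. (4) 28 (1995), 51--113.

\bibitem{KS} D. Khoshnevisan, M. Sanz-Sol\'e, \emph{Optimal regularity of SPDEs with additive noise}, Electron. J. Probab. 28 (2023).

\bibitem{LM} J. L\"uhrmann, D. Mendelson, \emph{Random data Cauchy theory for nonlinear wave equations of power-type on $\R^3$}, arXiv:1309.1225.

\bibitem{MS} A. Millet, M. Sanz-Sol\'e, \emph{Global solutions to stochastic wave equations with superlinear coefficients}, Stochastic Process. Appl. 139 (2021); arXiv:1911.03148.

\bibitem{Pe} S. Peszat, \emph{The Cauchy problem for a nonlinear stochastic wave equation in any dimension}, J. Evol. Equ. 2 (2002), 383--394.

\bibitem{Ta} T. Tao, \emph{Finite time blowup for high dimensional nonlinear wave systems with bounded smooth nonlinearity}, arXiv:1603.01908.

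\bibitem{Wa} J. B. Walsh, \emph{An introduction to stochastic partial differential equations}, Lecture Notes in Math. 1180, Springer, 1986, 265--439.

\end{thebibliography}

\end{document}
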